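\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title{When Does a Subset of a Finite Abelian Group Split into Blocks with Prescribed Sums?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group of order $N$ with least prime divisor $p$. The sums of $k$ distinct elements of $A\subseteq G$ cover $G$ precisely when $A$ splits into two blocks of sizes $k$ and $|A|-k$ with arbitrary sums of the correct total. We treat any number of blocks. For every $k\ge3$ we find an explicit constant $\beta_k(p)=2/k+O(1/p)$ such that every set of at least $(\beta_k(p)+o(1))N$ elements splits into blocks of any prescribed sizes, each at least $k$, with any prescribed sums of the correct total. Triples in elementary abelian $2$-groups are the only exception, and the constant is best possible in every group. For fixed $p$, large $N$ and $n$ blocks of size at least $2p+3$, the exact threshold is $N/p+(n-1)(p-1)$. The main additive ingredient is a version of Kneser's theorem for couplings, which is exact in all finite abelian groups. As applications, we extend M.~Hall's theorem on sums of permutations to dense subsets, and we split dense sets of points on elliptic curves into hyperplane sections.
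\end{abstract}

\section{Introduction}

Let $G$ be an additive abelian group of finite order $N>1$, and let $p$ be the least prime dividing $N$. For $A\subseteq G$, write $\sigma(A)$ for the sum of its elements and $\Sigma_k(A)$ for the set of sums of its $k$-subsets. A \emph{prescription} for $A$ consists of sizes $k_1,\dots,k_n\ge1$ and targets $g_1,\dots,g_n\in G$ with
\[
k_1+\dots+k_n=|A|,\qquad g_1+\dots+g_n=\sigma(A).
\]
It is \emph{realized} if $A$ has a partition into blocks $B_1,\dots,B_n$ with $|B_j|=k_j$ and $\sigma(B_j)=g_j$. Thus $\Sigma_k(A)=G$ means that all prescriptions with sizes $k$ and $|A|-k$ are realized. The fixed-length covering problem, stated by Nguyen and Vu \cite{NV} and descending from Erd\H os and Heilbronn \cite{EH}, is therefore the case $n=2$ of the following question:
\[
\text{How large must $A$ be for every prescription with given sizes to be realized?}
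\]

For two blocks much is known. Dias da Silva and Hamidoune \cite{DSH} settled groups of prime order, Roth and Lempel \cite{RL} treated groups of even order, and Lev \cite{Lev} treated $k=3$. Han and Ren \cite{HR} recently showed that, for fixed odd $p$ and large $N$, the exact threshold is $N/p+p-1$ when both blocks have size at least $2p-2$. For shorter blocks they obtained the asymptotic threshold, which involves all the divisors of $N$.

Partitions into many blocks have mostly been studied when $A$ is essentially the whole group. M.~Hall \cite{Hall} proved that every function $G\to G$ whose values add up to zero is a sum of two permutations. Zero-sum partitions of $G\setminus\{0\}$ were investigated by Friedlander, Gordon and Tannenbaum \cite{FGT,Tan}. For large groups they were characterized by M\"uyesser and Pokrovskiy \cite{MP}, using a Hall--Paige theorem for random-like sets.

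The closest work on arbitrary dense sets that we know is the preprint \cite{DHP}. It finds sharp asymptotic thresholds, also governed by the least prime divisor, for dense versions of the Hall--Paige problem. That problem concerns one equation in three variables, so it may overlap with the special case of triples with a common target. We do not use its results.

Our first theorem allows arbitrary dense sets, arbitrary targets and any number of blocks. For integers $k\ge3$ and $d\ge2$, put
\begin{equation}\label{eq:beta}
\beta_k(d)=\frac{km(m+1)}{2d(km-d+1)},\qquad\text{where }m=\left\lfloor\frac{2(d-1)}k\right\rfloor+1.
\end{equation}

\begin{theorem}\label{thm:density}
Let $k\ge3$ and $\eps>0$, and let $N\ge N_0(k,\eps)$. If $k=3$, assume that $G$ is not an elementary abelian $2$-group. If $A\subseteq G$ and
\[
|A|\ge(\beta_k(p)+\eps)N,
\]
then every prescription for $A$ whose sizes are all at least $k$ is realized. On the other hand, $G$ contains a set of at least $\beta_k(p)N-6k$ elements with an unrealized prescription whose sizes all equal $k$.
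\end{theorem}

The bound $N_0$ does not depend on $p$. In contrast with the two-block problem, the threshold depends on $G$ only through $p$, however short the blocks are. It equals $k/(p(k-p+1))$ for $k\ge2p-2$, and its first values are as follows.
\[
\begin{array}{cccccc}
\toprule
&p=2&p=3&p=5&p=7&p\to\infty\\
\midrule
k=3&3/4&3/4&18/25&5/7&2/3\\
k=4&2/3&2/3&3/5&4/7&1/2\\
k=5&5/8&5/9&1/2&10/21&2/5\\
\bottomrule
\end{array}
\]
In particular, the zero-sum partition problem is solved for every zero-sum set above this density. The exception is necessary: in an elementary abelian $2$-group, $0$ lies in no zero-sum triple.

For longer blocks the threshold can be found exactly. Suppose that $A$ consists of a subgroup $H$ of index $p$ and part of one other coset $y+H$. Every block with sum in $-y+H$ then uses at least $p-1$ elements outside $H$, and we may prescribe $n-1$ such blocks. This classical construction is the only constraint on the size.

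\begin{theorem}\label{thm:exact}
Fix the prime $p$, and let $N\ge N_0(p)$. Let $n\ge2$ and $k_1,\dots,k_n\ge2p+3$, with $M=k_1+\dots+k_n\le N$. Then every prescription with these sizes, for every $M$-subset of $G$, is realized if and only if
\[
M\ge\frac Np+(n-1)(p-1).
\]
\end{theorem}

Here $n$ may be anything from $2$ to a constant multiple of $N$. For $n=2$ we recover the threshold of Han and Ren, although their range starts five lengths earlier. Their examples show that the coefficient $2$ in $2p+3$ is asymptotically optimal. For shorter blocks we do not remove the error $\eps N$ from Theorem~\ref{thm:density}.

Kneser's theorem tells us when $x_1+\dots+x_k=g$ has a solution in $A$. A partition requires solutions that use all elements of $A$ equally often. The next theorem determines when these exist, with no error term and no condition on $N$.

\begin{theorem}\label{thm:coupling}
Let $k\ge3$ and $1\le M\le N$. The following are equivalent.
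\begin{enumerate}
\item[\textup{(a)}] $M\ge\beta_k(p)N$.
\item[\textup{(b)}] For every $M$-subset $A$ of $G$ and every $g\in G$, there are random variables $X_1,\dots,X_k$, each uniform on $A$, with $X_1+\dots+X_k=g$ almost surely.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:density} also yields an analogue of Hall's theorem for subsets.

\begin{corollary}\label{cor:hall}
Let $k$, $G$ and $A$ be as in the first part of Theorem~\ref{thm:density}, with $N$ sufficiently large. A function $f:A\to G$ is a sum of $k$ permutations of $A$ if and only if $\sum_{a\in A}f(a)=k\sigma(A)$. The constant $\beta_k(p)$ is best possible.
\end{corollary}

Han and Ren applied covering theorems to MDS elliptic codes, where one asks whether a set of points contains a single hyperplane section. Our results decide when a dense set is a disjoint union of such sections.

\begin{corollary}\label{cor:elliptic}
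Let $k\ge3$ and $\eps>0$, and let $q$ be sufficiently large. Let $E/\F_q$ be an elliptic curve, embedded in $\mathbb P^{k-1}$ by a rational divisor $D$ of degree $k$, and let $G=E(\F_q)$. A set $P\subseteq G$ with $|P|=kn\ge(\beta_k(p)+\eps)N$ is a disjoint union of $n$ hyperplane sections if and only if, as a divisor, it is linearly equivalent to $nD$.
\end{corollary}

The proofs have two parts. For Theorem~\ref{thm:coupling}, duality produces a chain of subsets of $A$, and we choose $k$ members of the chain at random. We show that one chain cannot obstruct the choices adapted to two different primes. To pass from couplings to partitions we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, combined with fractional matchings as in \cite{AFHRRS}. Kneser's theorem supplies an absorber for every small set satisfying the size and sum conditions, and linearly many of these are assembled into one absorber for all such subsets of a reservoir.

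This assembly draws on the templates of Montgomery \cite{Mont}, their use in groups in \cite{MP}, the refined absorption of Delcourt and Postle \cite{DP}, and the use of routing networks in \cite{KLOP}. The pairing of Kneser's theorem with arithmetic removal, and the treatment of a nearly full coset, follow \cite{HR}.

Section~2 states the tools and gives the lower bounds. Theorem~\ref{thm:coupling} is proved in Section~3, and Section~4 turns fractional solutions into partitions. Sections~5 and~6 prove Theorems~\ref{thm:density} and~\ref{thm:exact}, and Section~7 contains the applications.

\section{Preliminaries}

We write $tA$ for the ordinary $t$-fold sumset. We need four published results.

\begin{theorem}[Kneser \cite{Kneser}]\label{thm:kneser}
Let $X_1,\dots,X_t\subseteq G$ be non-empty, with sum $X\ne G$. Let $H$ be the stabilizer of $X$, and let $d>1$ be its index. Then
\[
N-|H|\ge|X|\ge\sum_i|X_i+H|-(t-1)|H|.
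\]
In particular, if $X_i$ meets $c_i$ cosets of $H$, then $\sum_i(c_i-1)\le d-2$.
\end{theorem}

\begin{theorem}[Arithmetic removal \cite{Green,KSV}]\label{thm:removal}
For $t\ge3$ and $\eta>0$ there is $\rho>0$, independent of $G$, with the following property. If $x_1+\dots+x_t=g$ has at most $\rho N^{t-1}$ solutions in $X_1\times\dots\times X_t$, then all of them can be destroyed by deleting at most $\eta N$ elements from each $X_i$.
\end{theorem}

A fractional matching in a hypergraph is a non-negative weighting of the edges under which the edges through any one vertex have total weight at most $1$.

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:kahn}
For $K\ge1$ and $\zeta>0$ there is $\xi>0$ with the following property. Suppose that a hypergraph with edges of size at most $K$ has a fractional matching of total weight $W$, in which the edges through any two given vertices have total weight at most $\xi$. Then it has at least $(1-\zeta)W$ disjoint edges.
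\end{theorem}

\begin{theorem}[Superconcentrators, Valiant \cite{Valiant}]\label{thm:valiant}
For every $n$ there is an acyclic digraph with $O(n)$ vertices and arcs, having $n$ sources called inputs and $n$ sinks called outputs, in which any $t$ inputs are joined to any $t$ outputs, in some order, by $t$ vertex-disjoint paths.
\end{theorem}

The next lemma belongs to the theory of joint mixability; see \cite{PRL,WW}. We give a short proof.

\begin{lemma}\label{lem:mix}
\textup{(i)} Let $a_1,\dots,a_k\ge0$ be integers with sum $2b$, where $b$ is an integer and $a_i\le b$ for all $i$. The uniform distributions on the sets $\{0,\dots,a_i\}$ have a coupling with constant sum $b$.

\textup{(ii)} The uniform distributions on finitely many real intervals have a coupling with constant sum, provided that the greatest length occurs at least twice.
\end{lemma}
\begin{proof}
Let $W_a$ be the irreducible representation of $\mathrm{SU}(2)$ with orthonormal weight basis indexed by $0,\dots,a$. By the Clebsch--Gordan rule, $W_{a_1}\otimes\dots\otimes W_{a_k}$ contains an invariant unit vector. This vector has weight zero, so the squared moduli of its coordinates form a distribution on tuples with sum $b$. Its reduced density matrices are scalar by Schur's lemma, so the marginals are uniform. For (ii), with lengths $\ell_i$, apply (i) to $a_i=2\floor{M\ell_i}$, rescale, and take a weak limit as $M\to\infty$.
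\end{proof}

For an integer $d\ge2$ and $0<\alpha\le1$, put
\[
\psi_d(\alpha)=\frac2{(d-1)\alpha}\int_0^\alpha\floor{dt}\,dt.
\]
If $m$ is an integer with $m\le d\alpha\le m+1$, then
\begin{equation}\label{eq:psi}
(d-1)\psi_d(\alpha)=2m-\frac{m(m+1)}{d\alpha}.
\end{equation}
So $\psi_d$ is a convex function of $1/\alpha$. It vanishes for $\alpha\le1/d$, and on $[1/d,1]$ it increases from $0$ to $1$ with slope between $1/2$ and $4$. The number \eqref{eq:beta} is the solution of $\psi_d(\beta)=2/k$.

\begin{lemma}\label{lem:beta}
Let $\beta=\beta_k(d)$, write $d\beta=m+\theta$ with $m\in\Z$ and $0\le\theta<1$, and put $u=km-2(d-1)$.
\begin{enumerate}
\item[\textup{(i)}] $\beta_k(d)$ is non-increasing in $k$ and in $d$.
\item[\textup{(ii)}] We have $1\le m\le d-1$, $1\le u\le k$ and $(k-u)/k=(m+1)\theta/(m+\theta)$. If $u=1$ then $\theta\ge1/2$, and if $u=k-1$ then $\theta\le1/3$.
\item[\textup{(iii)}] $2\beta+(k-2)m/d\ge2$.
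\item[\textup{(iv)}] $k\beta/2>1+(2k-5)/(5d)$. In particular, $\beta>2/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $\alpha=a/(d+1)$, with $1\le a\le d+1$, both $\psi_d$ and $\psi_{d+1}$ equal $(a-1)/d$. Between consecutive such points, $\psi_{d+1}$ is linear in $1/\alpha$ and $\psi_d$ is convex in $1/\alpha$. Hence $\psi_d\le\psi_{d+1}$, which gives (i).

Put $\lambda=(m+1)\theta/(m+\theta)$. As $1/d<\beta<1$, we have $1\le m\le d-1$ and $\theta\le\lambda<1$. By \eqref{eq:psi},
\[
\frac{2(d-1)}k=m-1+\lambda=d\beta-1+\frac{\theta(1-\theta)}{m+\theta}.
\]
Thus $u=k(1-\lambda)$. If $u=k-1$, then $\theta\le\lambda=1/k$. If $u=1$, then $3m(1-\theta)\le m+\theta$, so $\theta\ge1/2$. This proves (ii). Part (iii) says that $u+2\theta\ge2$, which follows from (ii). Part (iv) follows from the displayed identity and $\theta(1-\theta)/(1+\theta)<1/5$.
\end{proof}

\paragraph{The lower bounds.}
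Fix a surjection $G\to\Z/p\Z$, and call the image of $x$ in $\{0,\dots,p-1\}$ its \emph{residue}. Let $A_M$ consist of $M$ elements with the smallest residues. Their residues add up to
\[
\tfrac12(p-1)M\,\psi_p(M/N).
\]
If a sum of elements has residue $p-1$, the residues of its terms add up to at least $p-1$. Taking expectations shows that (b) fails in Theorem~\ref{thm:coupling} when $k\psi_p(M/N)<2$. Hence (b) implies (a).

Next let $N$ be large, and let $M=kn$ lie between $\beta_k(p)N-6k$ and $\beta_k(p)N-5k$. The slope bounds for $\psi_p$ give $M/N\ge1/p$ and $1-k\psi_p(M/N)/2\ge5k^2/(4N)$. Since $M\ge N/k$, we get
\begin{equation}\label{eq:lower}
n\bigl(1-\tfrac k2\psi_p(M/N)\bigr)>1.
\end{equation}
The residues of $A_M$ therefore total less than $(n-1)(p-1)$, and we cannot realize a prescription in which $n-1$ targets have residue $p-1$. This proves the last assertion of Theorem~\ref{thm:density}.

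Finally, suppose in Theorem~\ref{thm:exact} that $M<N/p+(n-1)(p-1)$. As $(n-1)(p-1)<M/2$, we have $M<2N/p$. The residues of $A_M$ then total $\max\{0,M-N/p\}<(n-1)(p-1)$. This proves the ``only if'' part of that theorem.

\section{Kneser's theorem for couplings}

Call a random vector $(t_1,\dots,t_k)$ \emph{$b$-uniform} if the average of its marginal distributions is uniform on $[0,b]$.

\begin{lemma}\label{lem:vector}
For $k\ge3$ and $q\ge2$ there is a $\beta_k(q)$-uniform vector such that, almost surely,
\[
\sum_i\floor{qt_i}=q-1\qquad\text{and}\qquad\sum_it_i=\frac{k\beta_k(q)}2.
\]
\end{lemma}
\begin{proof}
Take $m,\theta,u$ from Lemma~\ref{lem:beta} with $d=q$. We put $qt_i=Y_i+V_i$, where the vectors $Y$ and $V$ are independent. For $k-u$ indices, $Y_i$ is uniform on $\{0,\dots,m\}$ and $V_i$ is uniform on $[0,\theta]$. For the other $u$ indices, $Y_i$ is uniform on $\{0,\dots,m-1\}$ and $V_i$ is uniform on $[\theta,1]$.

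The two kinds of variables $qt_i$ are uniform on complementary parts of $[0,m+\theta]$, and the first part has relative measure $(k-u)/k$. So the vector is $\beta_k(q)$-uniform. The upper limits of the $Y_i$ add up to $km-u=2(q-1)$, and none exceeds $q-1$. By Lemma~\ref{lem:beta}(ii), the greatest length among the ranges of the $V_i$ occurs at least twice. Lemma~\ref{lem:mix} lets us make $\sum Y_i=q-1$ and $\sum V_i$ constant. Then $\sum t_i$ equals its mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
It remains to prove that (a) implies (b). Put $\beta=\beta_k(p)$. We show that for every $f:A\to\mathbb R$ there are $x_1,\dots,x_k\in A$ with
\begin{equation}\label{eq:dual}
\sum_ix_i=g\qquad\text{and}\qquad\sum_if(x_i)\le\frac k{|A|}\sum_{a\in A}f(a).
\end{equation}
By separation of convex sets, this gives a random solution whose marginals average to the uniform distribution on $A$. Permuting its coordinates at random proves (b).

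List $A$ as $a_1,a_2,\dots$ in non-decreasing order of $f$. For $0\le t<M/N$, let $S_t$ consist of the first $\floor{tN}+1$ elements, so that $|S_t|>tN$. The maximum of $f$ on $S_t$ is non-decreasing in $t$, and its mean over $[0,M/N)$ is the mean of $f$. Hence \eqref{eq:dual} holds if, for some $b\le\beta$, there is a $b$-uniform vector with $S_{t_1}+\dots+S_{t_k}=G$ almost surely. If this sum is not $G$, and its stabilizer $H$ has index $d$, then Theorem~\ref{thm:kneser} gives
\begin{equation}\label{eq:fail}
\sum_i\floor{dt_i}\le d-2,\qquad \sum_it_i<\sum_i\frac{|S_{t_i}+H|}N\le1+\frac{k-2}d.
\end{equation}

\step{Case $p=2$, or $p=k=3$}
Here $\beta=k/(2k-2)$. Take $t_1$ uniform on $[1-\beta,\beta]$, take $t_2=1-t_1$, and take the other coordinates uniform on $[0,1-\beta]$. This vector is $\beta$-uniform, and $|S_{t_1}|+|S_{t_2}|>N$. So the sum is $G$.

\step{Case $p=3$ and $k\ge4$}
Here $\beta=k/(3k-6)$. Take $t_1=t_3$ uniform on $[2/3-\beta,\beta]$, take $t_2=t_4=2/3-t_1$, and take any other coordinates uniform on $[0,2/3-\beta]$. This vector is $\beta$-uniform. For every odd $d\ge3$ we have $\sum\floor{dt_i}\ge2(\floor{2d/3}-1)\ge d-1$, so \eqref{eq:fail} is impossible.

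\step{Case $p\ge5$}
Suppose that \eqref{eq:dual} has no solution. For each $q\ge p$ we have $\beta_k(q)\le\beta$, so the vector of Lemma~\ref{lem:vector} takes a value that satisfies both identities of that lemma and whose sumset is not $G$. By \eqref{eq:fail} and Lemma~\ref{lem:beta}(iv), the index $d$ of the stabilizer satisfies $d\ne q$ and $(2k-5)/(5q)<(k-2)/d$. Hence
\begin{equation}\label{eq:index}
d\ne q,\qquad d<5q.
\end{equation}

Apply this first with the parameter $p$. We obtain a value $(t_i)$ and a subgroup $H$ whose index $q$ satisfies $p<q<5p\le p^2$. Thus $q$ is a prime and $q\ge7$. Apply it again with the parameter $q$, obtaining a value $(t_j')$ and a subgroup $H'$ of index $d\ge5$. By \eqref{eq:index}, and since $p\ge5$, the prime $q$ does not divide $d$. Therefore $H+H'=G$.

Every coset of $H$ meets every coset of $H'$ in $|H||H'|/N$ elements. Since the sets $S_t$ form a chain,
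\[
\frac{t_it_j'}\beta\le\min\{t_i,t_j'\}\le\frac{|S_{t_i}\cap S_{t_j'}|}N\le\frac{|S_{t_i}+H|}N\cdot\frac{|S_{t'_j}+H'|}N.
\]
Sum over $i$ and $j$, using $\sum t_i=k\beta/2$, Lemma~\ref{lem:beta}(iv) and \eqref{eq:fail}. This gives
\[
\frac k2\Bigl(1+\frac{2k-5}{5q}\Bigr)<\Bigl(1+\frac{k-2}q\Bigr)\Bigl(1+\frac{k-2}5\Bigr).
\]
Equivalently, $(3k-6)q<7k-12$, which is false for $k\ge3$ and $q\ge7$.
\end{proof}

\section{From fractional solutions to partitions}

In this section $J$ is a finite set of \emph{slots}. Each $j\in J$ has a target $g_j$ and a size $k_j$, with $3\le k_j\le K$. Form a hypergraph on $\Omega=A\sqcup J$ whose edges are the sets $B\cup\{j\}$ with $B\subseteq A$, $|B|=k_j$ and $\sigma(B)=g_j$. A set of vertices is \emph{tiled} if it is a disjoint union of edges.

Give the vertices the weights $w(a)=(1,a)$ and $w(j)=-(k_j,g_j)$ in $\Z\oplus G$. A set is \emph{balanced} if its total weight is zero. Tiled sets are balanced, and we seek conditions under which $\Omega$ is tiled whenever it is balanced.

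The first condition uses a robust form of Hamidoune's connectivity \cite{Ham}:
\[
\kappa_\eps(A)=\min\Bigl\{\frac{|A'+H|-|H|}N:\ H\text{ a proper subgroup},\ A'\subseteq A,\ |A\setminus A'|\le\eps N\Bigr\}.
\]
For the second, a \emph{solution for $j$} is a tuple in $A^{k_j}$ with sum $g_j$, repetitions being allowed. Given $f:A\to[0,1]$, the \emph{cost} of a solution is the sum of $f$ over its entries. We call $(A,J)$ \emph{$z$-feasible} if, for every such $f$ and all sets $Z_j\subseteq A$ with $|Z_j|\le z$, one can choose for each $j$ a solution avoiding $Z_j$ so that the total cost is at most $z+\sum_{a\in A}f(a)$.

\begin{proposition}\label{prop:main}
Let $3\le k\le K$ and $0<\eps<1$, and let $N\ge N_0(K,\eps)$. Suppose that $\Omega$ is balanced and that the following hold.
\begin{enumerate}
\item[\textup{(a)}] We have $2|A|/N+(k-2)\kappa_\eps(A)\ge2+\eps$, and at least $\eps N$ slots have size at least $k$. If $k=3$, then $G$ is not an elementary abelian $2$-group.
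\item[\textup{(b)}] The pair $(A',J')$ is $z$-feasible whenever $A'\subseteq A$, $J'\subseteq J$, $|A'|=\sum_{j\in J'}k_j$, $|A\setminus A'|\le\eps N$ and $0\le z\le\eps N$.
\end{enumerate}
Then $\Omega$ is tiled.
\end{proposition}

These hypotheses are assumed in Sections~4.1 and~4.2. Implied constants depend only on $K$ and $\eps$. We fix constants
\[
0<\gamma\ll\tau\ll\rho\ll\eta\ll\eps,\,1/K,
\]
each sufficiently small in terms of those to its right, and we take $N$ large.

\subsection{Absorbing one balanced set}

Put $\alpha=|A|/N$, $\kappa=\kappa_\eps(A)$ and $\eps_1=\eps/(2k)$, so that $2\eps_1\le\kappa\le\alpha$. Write $k=2s+r$ with $r\in\{1,2\}$, and note that $4s\ge k$. If $A'\subseteq A$ and $|A\setminus A'|\le\eps N$, then Theorem~\ref{thm:kneser} gives
\begin{gather}
|tA'|\ge\min\{N,\ |A'|+(t-1)\kappa N\},\label{eq:K1}\\
|X|+|Y|\le(1-t\kappa)N\quad\text{if }X,Y\ne\varnothing\text{ and }X+Y+tA'\ne G.\label{eq:K2}
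\end{gather}

For $t\in\{r,s\}$, let $P_t$ be the set of elements having at least $\rho N^{t-1}$ ordered representations as a sum of $t$ distinct elements of $A$. Thus $P_1=A$. At most $2\rho N^t$ tuples in $A^t$ have their sum outside $P_t$. For $t\ge2$, apply Theorem~\ref{thm:removal} to $a_1+\dots+a_t-x=0$ with $x\notin P_t$. This gives $A'\subseteq A$ with $|A\setminus A'|\le t\eta N$ and $|tA'\setminus P_t|\le\eta N$. By \eqref{eq:K1},
\begin{equation}\label{eq:popular}
|P_t|/N\ge\min\{1,\ \alpha+(t-1)\kappa\}-k\eta,
\end{equation}
which is also true for $t=1$.

Put $P=P_s$ and $\pi=|P|/N$. By (a),
\[
2\bigl(\alpha+(s-1)\kappa\bigr)\ge\alpha+(2s-1)\kappa\ge\alpha+(k-2)\kappa/2\ge1+\eps/2.
\]
Combining this, (a) and \eqref{eq:popular}, we obtain
\begin{equation}\label{eq:three}
2\pi-1\ge\eps_1,\qquad(2\pi-1)+r\kappa\ge1+\eps_1,\qquad\pi+s\kappa\ge1+\eps_1.
\end{equation}

\begin{lemma}\label{lem:walk}
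Let $\ell=\ceil{2/\eps_1}+2$ and $t\in\{r,s\}$. Let $V\subseteq G$ satisfy $|V|\ge\eps_1N$ and $|V|/N+t\kappa\ge1+\eps_1$. For any $x_0,x_\ell,h_1,\dots,h_\ell\in G$, there are at least $(\rho N)^{\ell-1}$ sequences $x_1,\dots,x_{\ell-1}\in V$ such that
\[
z_i:=h_i-x_{i-1}-x_i\in P_t\qquad(1\le i\le\ell).
\]
\end{lemma}
\begin{proof}
Call $x$ and $y$ \emph{$i$-neighbours} if $h_i-x-y\in P_t$. By \eqref{eq:popular}, every element of $G$ has at least $|V|+|P_t|-N\ge\eps_1N/2$ $i$-neighbours in $V$. Let $X_1$ be the set of $1$-neighbours of $x_0$ in $V$. For $2\le i<\ell$, let $X_i$ consist of the elements of $V$ with at least $\rho N$ $i$-neighbours in $X_{i-1}$.

Suppose that $|X_{i-1}|\ge\eps_1N/2$, and put $Y=V\setminus X_i$. The equation $x+y+a_1+\dots+a_t=h_i$ has at most $3\rho N^{t+1}$ solutions in $X_{i-1}\times Y\times A^t$. Indeed, at most $\rho N^{t+1}$ of them have $a_1+\dots+a_t\in P_t$, and at most $2\rho N^{t+1}$ do not. By Theorem~\ref{thm:removal} and \eqref{eq:K2}, either $|Y|\le\eta N$ or
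\[
|X_{i-1}|+|Y|-2\eta N\le(1-t\kappa)N\le|V|-\eps_1N.
\]
Hence $|X_i|\ge\min\{|V|-\eta N,\ |X_{i-1}|+\eps_1N/2\}$.

By induction $|X_{\ell-1}|\ge|V|-\eta N$, so $x_\ell$ has at least $\rho N$ $\ell$-neighbours in $X_{\ell-1}$. Choose $x_{\ell-1},\dots,x_1$ in this order, with at least $\rho N$ choices each time.
\end{proof}

\begin{lemma}\label{lem:absorber}
Let $F\subseteq\Omega$ with $|F|\le\gamma N$.
\begin{enumerate}
\item[\textup{(i)}] For $a\in A$ and $g\in G$, some $k$-subset of $A$ with sum $g$ contains $a$ and avoids $F\setminus\{a\}$. Every vertex $v$ lies in an edge avoiding $F\setminus\{v\}$.
\item[\textup{(ii)}] For every balanced $M\subseteq F$ there is $S\subseteq\Omega\setminus F$, with $|S|=O(|M|)$, such that $S$ and $S\cup M$ are both tiled.
\end{enumerate}
\end{lemma}
\begin{proof}
A set is \emph{fresh} if it avoids $F$ and everything chosen or forbidden earlier in this proof. There will be only $O(\gamma N/\tau)$ such vertices. If $t\ge2$, every element of $P_t$ is therefore the sum of a fresh $t$-subset of $A$. A $1$-subset is determined by its sum, so for these we must exclude coincidences.

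A \emph{piece} is an $s$-subset of $A$ with sum in $P$, and a \emph{double piece} is a union of two disjoint pieces. Let $\Delta$ be the set of $g$ for which $2x=g$ has more than $\tau N$ solutions. Then $|\Delta|\le1/\tau$.

By \eqref{eq:three}, $|P\cap(g-P)|\ge\eps_1N$. Thus there is a fresh double piece with sum $g$ if $s\ge2$ or $g\notin\Delta$. There is also one if $k=3$ and $g\in\Delta$. In that case $N$ is even, so $\kappa\le1/2$, and (a) gives $|A\cap(g-A)|\ge(1/2+\eps)N$. Meanwhile $2x=g$ has at most $N/2$ solutions, because $G$ is not an elementary abelian $2$-group.

\step{Proof of \textup{(i)}}
If $r=1$, adjoin to $a$ a fresh double piece with sum $g-a$. If $r=2$, first adjoin a fresh element $z$ with $g-a-z\notin\Delta$, and then a fresh double piece. A slot of size larger than $k$ can be \emph{padded} with arbitrary fresh elements, after which it acts as a slot of size $k$ with a modified target. Hence every element lies in a suitable edge.

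For a slot $j$, hypothesis (b) says that deleting $\eps N$ elements cannot destroy all solutions for $j$. By Theorem~\ref{thm:removal}, there are more than $\rho N^{k_j-1}$ solutions. As $k_j\ge3$, only $O(N^{k_j-2})$ of them repeat an entry, and only $O(\gamma N^{k_j-1}/\tau)$ fail to be fresh. This proves (i).

\step{Trades}
For disjoint $L,L'\subseteq A$, a \emph{trade} between $L$ and $L'$ is a set $S\subseteq\Omega\setminus(L\cup L')$ such that $S\cup L$ and $S\cup L'$ are tiled. Trades can be composed. Suppose that the $S_i$ are disjoint trades between $L_i$ and $L_i'$, avoiding all the $L_j$ and $L_j'$. Suppose also that $L=\bigcup L_i$ and $L'=\bigcup L_i'$ are both disjoint unions. Then $\bigcup S_i\cup(L\cap L')$ is a trade between $L\setminus L'$ and $L'\setminus L$.

To prove (ii), fill the slots of $M$ with disjoint fresh blocks, and let $L'$ be their union. Put $L=M\cap A$. Then $|L|=|L'|$ and $\sigma(L)=\sigma(L')$. It suffices to find a fresh trade $S'$ of size $O(|L|)$ between $L$ and $L'$, since $S=S'\cup L'$ then has the required properties.

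Set aside a stock of $(2\ell^2+2\ell+1)|L|$ fresh slots of size at least $k$, and pad them to size $k$. The padding always accompanies its slot. Forbid the set $g-\Delta$ for every modified target $g$ in the stock. All pieces below are chosen after this.

We record how coincidences are avoided in Lemma~\ref{lem:walk}. Regard $x_1,\dots,x_{\ell-1}$ as variables, and let $e\in G$ be fixed. Each value $x_i$, $x_i+e$ or $z_i$ depends on one or two variables, with coefficients $\pm1$. A given value is a non-fresh element for $O(\gamma N^{\ell-1}/\tau)$ sequences. Two values depending on different sets of variables coincide for at most $N^{\ell-2}$ sequences. Both counts are negligible beside $(\rho N)^{\ell-1}$, as is $O(\tau N^{\ell-1})$. The only other possible coincidences are those of $x_i$ with $x_i+e$, of $z_1$ with $x_1$ or $x_1+e$, and of $z_\ell$ with $x_{\ell-1}$ or $x_{\ell-1}+e$.

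\step{Step 1. Two pieces for two}
Let $U,W,U',W'$ be disjoint pieces with $\sigma(U\cup W)=\sigma(U'\cup W')$. We find a fresh trade of bounded size between $U\cup W$ and $U'\cup W'$.

Put $e=\sigma(U)-\sigma(U')$, and take $\ell$ slots from the stock, with targets $g_1,\dots,g_\ell$. By \eqref{eq:three}, Lemma~\ref{lem:walk} applies with
\[
t=r,\quad V=P\cap(P-e),\quad h_i=g_i-e,\quad x_0=\sigma(U'),\quad x_\ell=\sigma(W).
\]
Put $U_0=U$, $U_0'=U'$, $U_\ell=W'$ and $U_\ell'=W$. For a suitable sequence there are disjoint fresh pieces $U_i,U_i'$ with sums $x_i+e$ and $x_i$, for $0<i<\ell$, and fresh $r$-sets $Z_i$ with sums $z_i$, for $1\le i\le\ell$.

Indeed, if $s=1$ then $e\ne0$, so $x_i\ne x_i+e$. The other listed coincidences matter only when $r=s=1$. For $z_1$ they read
\[
2x_1=g_1-\sigma(U)\qquad\text{and}\qquad2(x_1+e)=g_1-\sigma(U').
\]
The right sides lie outside $\Delta$, because $g_1-\Delta$ was forbidden. So they exclude at most $2\tau N^{\ell-1}$ sequences. The same holds for $z_\ell$.

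Now the $i$-th slot can be filled by $U_{i-1}\cup U_i'\cup Z_i$ or by $U_{i-1}'\cup U_i\cup Z_i$. The first filling of all $\ell$ slots uses $U\cup W$ and the new sets. The second uses $U'\cup W'$ and the same new sets. This is the required trade.

\step{Step 2. Three pieces for three}
Let $U,U'$ be pieces and $D,D'$ double pieces, all disjoint, with $\sigma(U\cup D)=\sigma(U'\cup D')=h$ and $\sigma(D),\sigma(D')\notin\Delta$. We find a fresh trade of bounded size between $U\cup D$ and $U'\cup D'$.

Apply Lemma~\ref{lem:walk} with $t=s$, $V=P$, $h_i=h$, $x_0=\sigma(U)$ and $x_\ell=\sigma(U')$. The coincidences $z_1=x_1$ and $z_\ell=x_{\ell-1}$ read $2x_1=\sigma(D)$ and $2x_{\ell-1}=\sigma(D')$, so they are negligible. Thus there are disjoint fresh pieces $U_i$ with sums $x_i$, for $0<i<\ell$, and $Z_i$ with sums $z_i$. Put $U_0=U$ and $U_\ell=U'$. Step~1 gives trades between
\begin{gather*}
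D\ \text{ and }\ U_1\cup Z_1,\\
U_{i-1}\cup Z_i\ \text{ and }\ U_{i+1}\cup Z_{i+1}\qquad(0<i<\ell),\\
U_{\ell-1}\cup Z_\ell\ \text{ and }\ D'.
\end{gather*}
Their composition is the required trade. It uses $\ell(\ell+1)$ slots.

\step{Step 3. The sets $L$ and $L'$}
Write $L=\{a_1,\dots,a_m\}$ and $L'=\{a_1',\dots,a_m'\}$. For each $i$ take a slot from the stock. As in (i), fill it once by $a_i$ and a fresh double piece $Q_i$, and once by $a_i'$ and another fresh double piece $Q_i'$. If $r=2$, use the same additional element $z$ in both fillings, chosen so that both double pieces have sums outside $\Delta$. This gives a trade between $\{a_i\}\cup Q_i$ and $\{a_i'\}\cup Q_i'$.

List the pieces of the $Q_i'$ as $U_1,\dots,U_{2m}$, and those of the $Q_i$ as $U_1',\dots,U_{2m}'$. The two lists have the same total, since $\sigma(L)=\sigma(L')$. Hence there are $d_i\in G$, indexed modulo $2m$, with $d_{i-1}+\sigma(U_i)=d_i+\sigma(U_i')$. Since $2m|\Delta|<N$, a common translation makes all the $d_i$ avoid $\Delta$. Choose disjoint fresh double pieces $D_i$ with sums $d_i$.

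Step~2 gives a trade between $U_i\cup D_{i-1}$ and $U_i'\cup D_i$ for each $i$. Compose these $2m$ trades with the previous $m$. Every piece occurs once on each side, so the result is a trade of size $O(m)$ between $L$ and $L'$.
\end{proof}

\subsection{Absorbing all balanced subsets of a reservoir}

\begin{lemma}\label{lem:reservoir}
Let $0<\delta\ll\gamma$, and let $N$ be large in terms of $\delta$. For every $R\subseteq\Omega$ with $|R|\le\delta N$, there is $W\subseteq\Omega\setminus R$ with $|W|=O(\delta N)$ such that $W\cup L$ is tiled for every balanced $L\subseteq R$.
\end{lemma}
\begin{proof}
Consider formal integer combinations $\sum c_x[x]$ of elements $x\in\Z\oplus G$ whose first coordinates lie in $[-K,1]$. The \emph{length} of such a combination is $\sum|c_x|$. It is a \emph{relation} if $\sum c_xx=0$.

\step{A short list of relations}
We construct a list of relations, of total length $O(\delta N)$, such that for every balanced $L\subseteq R$ the combination $\sum_{v\in L}[w(v)]$ is the sum of a sublist. We describe the list while reducing this combination to zero. The list itself will not depend on $L$.

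A random choice gives $D\subseteq G$ with $D+D=G$ and $|D|=O(N^{2/3})$. Put $T=\{-K,\dots,1\}\times D$. For each $v\in R$, write $w(v)=x_v+y_v$ with $x_v,y_v\in T$, and list the relation $[w(v)]-[x_v]-[y_v]$. Let $m_x$ count the occurrences of $x$ among the $x_v$ and $y_v$, so that $\sum m_x=2|R|$. Subtracting the relations with $v\in L$ leaves $\sum_{x\in T}c_x[x]$, where $0\le c_x\le m_x$.

Write $G$ as a direct sum of non-trivial cyclic groups with generators $e_i$ of orders $n_i$. There are $O(\log N)$ pairs $(i,l)$ with $1\le2^l\le n_i$. For $x=(t,\sum h_ie_i)$, with $0\le h_i<n_i$ and binary expansions $h_i=\sum_l h_{il}2^l$, put
\[
\langle x\rangle=t[(1,0)]+\sum_{i,l}h_{il}[2^le_i],
\]
where $G$ is identified with $\{0\}\oplus G$. Let $b=\ceil{N^{1/6}}$. For each $x\in T$, list $\floor{m_x/b}$ copies of $b[x]-\langle bx\rangle$ and $b$ copies of $[x]-\langle x\rangle$. These have total length $O(|R|+N^{5/6}\log N)$.

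Dividing each $c_x$ by $b$ with remainder, we reduce our combination to a sum of at most $Q$ expressions $\langle\,\cdot\,\rangle$, where $Q=\ceil{2|R|/b}+b|T|=O(N^{5/6})$. Since $L$ is balanced, the terms $[(1,0)]$ cancel. What remains is $\sum c_{il}[2^le_i]$, where
\[
0\le c_{il}\le Q,\qquad\sum_lc_{il}2^l=q_in_i,\qquad 0\le q_i\le Q.
\]

For each $i$, list $Q$ copies of $\sum_ln_{il}[2^le_i]$, where $n_i=\sum_ln_{il}2^l$ in binary. Subtracting $q_i$ copies leaves coefficients with $|c'_{il}|\le Q$ and $\sum_lc'_{il}2^l=0$. The numbers $y_{il}=\sum_{j\le l}c'_{ij}2^{j-l-1}$ are then integers with $|y_{il}|\le Q$, and
\[
\sum_lc'_{il}[2^le_i]=\sum_{l:\,2^{l+1}\le n_i}y_{il}\bigl(2[2^le_i]-[2^{l+1}e_i]\bigr).
\]
So we finish by listing $Q$ copies of each relation $\pm(2[2^le_i]-[2^{l+1}e_i])$. The relations in this paragraph have total length $O(Q\log N)=o(N)$.

\step{Representing the list by sets}
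For $|t|\le K$ and $g\in G$, there is a subset of $\Omega$ of bounded size and weight $(t,g)$ that avoids any given $\gamma N/2$ vertices. To find it, take $K$ slots and the required number of elements. This number is at least $k$, so Lemma~\ref{lem:absorber}(i) lets us prescribe their sum. We call sets chosen in this way \emph{tokens}, and we choose them disjoint from $R$ and from each other.

For each $v\in R$, call $\{v\}$ an input for $w(v)$. For each listed relation $\sum c_x[x]$ and each $x$, choose $|c_x|$ tokens. If $c_x<0$, they have weight $x$ and are inputs for $x$. If $c_x>0$, they have weight $-x$ and are outputs for $x$. The union of the tokens of one relation is balanced, and we put it into a family $\mathcal F$.

For each $x$ that occurs, join its inputs to its outputs by a superconcentrator from Theorem~\ref{thm:valiant}, deleting any surplus terminals. For an input $u$, let $u^+$ be the corresponding set, and for an output $v$, let $v^-$ be the corresponding set. For each internal vertex $v$, choose tokens $v^+$ and $v^-$ of weights $x$ and $-x$. Add to $\mathcal F$ the balanced sets $u^+\cup v^-$ for all arcs $uv$, and $v^+\cup v^-$ for all internal vertices $v$. Let $X$ be the union of all the tokens. Then $|X|$ and $\sum_{M\in\mathcal F}|M|$ are $O(\delta N)$.

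Let $L\subseteq R$ be balanced. We claim that $L\cup X$ is a disjoint union of members of $\mathcal F$. First use the members belonging to relations outside the sublist for $L$. For each $x$, equally many inputs and outputs in $L\cup X$ remain uncovered. Join them by disjoint paths. Use the members belonging to the arcs of these paths and to the internal vertices not on them. This proves the claim.

Finally, Lemma~\ref{lem:absorber}(ii) gives disjoint sets $S_M$ outside $R\cup X$, for $M\in\mathcal F$, such that $S_M$ and $S_M\cup M$ are tiled. Their total size is $O(\delta N)$. The set $W=X\cup\bigcup_MS_M$ has the required property.
\end{proof}

\subsection{Completing the partition}

\begin{lemma}\label{lem:nibble}
Let $\zeta>0$, and let $N$ be large in terms of $\zeta$ and $K$. If $|A|=\sum_{j\in J}k_j$ and $(A,J)$ is $\zeta N$-feasible, then there are at least $|J|-4\zeta N$ disjoint edges.
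\end{lemma}
\begin{proof}
Take $\rho'>0$ small in terms of $\zeta$ and $K$. Fix $f:A\to[0,1]$. Let $c_j$ be the least number such that at least $\rho'N^{k_j-1}$ solutions for $j$ have cost at most $c_j$, with $c_j=\infty$ if there is no such number.

Partition $A$ into at most $\ceil{K/\zeta}$ classes, on each of which $f$ varies by at most $\zeta/K$. Suppose that a product of $k_j$ classes contains a solution of cost less than $c_j-\zeta$. Then all its solutions cost less than $c_j$, so it contains fewer than $\rho'N^{k_j-1}$ solutions. Apply Theorem~\ref{thm:removal} to each such product. We obtain $Z_j$, with $|Z_j|\le\zeta N$, such that every solution avoiding $Z_j$ costs at least $c_j-\zeta$. Feasibility now gives
\begin{equation}\label{eq:cost}
\sum_jc_j\le\sum_{a\in A}f(a)+2\zeta N.
\end{equation}

Consider families $(\mu_j)$, where $\mu_j$ is a probability measure on the solutions for $j$ with all point masses at most $1/(\rho'N^{k_j-1})$. Let $\lambda(a)$ be the expected number of occurrences of $a$, summed over $j$. By \eqref{eq:cost}, for every $f$ some family satisfies $\sum_af(a)(\lambda(a)-1)\le2\zeta N$. By the minimax theorem, one family does so for all $f$. For this family,
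\[
\sum_a\max\{\lambda(a)-1,0\}\le2\zeta N.
\]

Discard the solutions with repeated entries, whose total mass is bounded independently of $N$. Divide the mass of each remaining solution by the largest value of $\max\{1,\lambda(a)\}$ among its entries. This loses mass at most $2\zeta N$, and it yields a fractional matching of weight at least $|J|-3\zeta N$. Since $k_j\ge3$, the edges through any two vertices have weight at most $K^2/(\rho'N)$. Now apply Theorem~\ref{thm:kahn}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose $0<\zeta\ll\delta\ll\gamma$. By Lemma~\ref{lem:absorber}(i), each vertex $v$ lies in $\floor{\gamma N/K}$ edges that are disjoint apart from $v$. Select vertices independently with probability $\delta/(10K)$. By Chernoff's inequality, some outcome has at most $3\delta N/(10K)$ vertices and, for every $v$, contains all the other vertices of at least $cN$ of these edges. Here $c=c(\delta,\gamma,K)>0$. Adding first slots and then elements, enlarge it to a set $R$ with $|R|\le\delta N$ and $|R\cap A|=\sum_{j\in R\cap J}k_j$.

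Take $W$ from Lemma~\ref{lem:reservoir}. The case $L=\varnothing$ shows that $W$ is balanced. Hence (b) applies to the elements and slots outside $R\cup W$. By Lemma~\ref{lem:nibble}, disjoint edges cover all but $4(K+1)\zeta N$ of these vertices. Since $\zeta\ll c$, we can greedily cover the remaining ones by disjoint edges whose other vertices lie in $R$.

Let $L$ be the unused part of $R$. The set $\Omega$, the set $W$ and all edges are balanced, so $L$ is balanced. Therefore $W\cup L$ is tiled, and so is $\Omega$.
\end{proof}

\section{The sharp density theorem}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The lower bound was proved in Section~2. For the upper bound, subdivide the prescribed sizes into parts in $[k,2k)$, giving the parts arbitrary targets with the required totals. We verify the hypotheses of Proposition~\ref{prop:main} with $K=2k$, and with $\eps'=\min\{\eps/2,1/k^2\}$ in place of $\eps$.

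Since $|A|>2N/k$, there are at least $N/k^2$ slots. Let $|A\setminus A'|\le\eps'N$, and let $H$ have index $d>1$. Then $d\ge p$ and $|A'|>\beta_k(d)N$. Thus $A'$ meets at least $m+1$ cosets of $H$, where $m=\floor{d\beta_k(d)}$. By Lemma~\ref{lem:beta}(iii),
\[
\frac{2|A|}N+(k-2)\frac{|A'+H|-|H|}N\ge2\eps+2\beta_k(d)+\frac{(k-2)m}d\ge2+2\eps.
\]
This proves (a).

For (b), take $A'$, $J'$, $z$, $f$ and the sets $Z_j$. We have $|A'\setminus Z_j|\ge\beta_k(p)N\ge\beta_{k_j}(p)N$. The mean of $f$ on $A'\setminus Z_j$ exceeds its mean on $A'$ by at most $z/|A'|$. By Theorem~\ref{thm:coupling}, some solution for $j$ avoids $Z_j$ and has cost at most
\[
\frac{k_j}{|A'|}\Bigl(z+\sum_{a\in A'}f(a)\Bigr).
\]
Summing over $j\in J'$ proves (b).
\end{proof}

\section{The exact least-prime threshold}

There are two cases. If $A$ nearly fills a coset of index $p$, we distribute the other elements first and finish inside that coset. Otherwise Proposition~\ref{prop:main} applies with room to spare. Each case needs one lemma.

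\begin{lemma}\label{lem:allocation}
Let $B$ be a sequence of non-zero elements of $\Z/p\Z$, and let $c_1,\dots,c_n\ge2p-2$ be integers with
\[
(n-1)(p-1)\le|B|\le\sum_jc_j-(n-1)(p-1).
\]
Then $B$ splits into $n$ possibly empty subsequences, of lengths at most $c_1,\dots,c_n$, having any prescribed sums with the correct total.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and $C=c_1+\dots+c_{n-1}$. A length $b$ for the last subsequence permits the induction if
\[
\max\{0,\ |B|-C+(n-2)(p-1)\}\le b\le\min\{c_n,\ |B|-(n-2)(p-1)\}.
\]
Each of the two upper bounds exceeds each of the two lower bounds by at least $p-1$. So the permitted lengths include $b_0,\dots,b_0+p-1$ for some $b_0$. Take any $b_0$ terms and $p-1$ further terms. By Theorem~\ref{thm:kneser}, the subsums of the further terms cover $\Z/p\Z$. Adding a suitable selection of them to the first $b_0$ terms gives the required sum.
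\end{proof}

\begin{lemma}\label{lem:layers}
Let $\xi>0$ be sufficiently small in terms of $p$. Let $\theta\ge1/p-\xi$ and $0<\nu\le\theta/(p+4)$. For $-(p+4)\le j\le p-2$, let $S_j\subseteq G$ satisfy $|S_j|>(\theta+j\nu)N$. Suppose that no $S_j$ with $j\ge0$ lies in a coset of a subgroup of index $p$. Then these $2p+3$ sets have sum $G$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $d$ be the index of the stabilizer. If $d=p$, the $p-1$ sets with $j\ge0$ each meet at least two cosets, contrary to Theorem~\ref{thm:kneser}. So $d>p$.

Put $\xi'=2p^2\xi$, $y=d/(p+\xi')$ and $\omega=\nu/\theta\le1/(p+4)$. Then $1<y\le d\theta$, and Theorem~\ref{thm:kneser} gives
\[
\Lambda:=\sum_j\floor{y(1+j\omega)}\le d-2.
\]

Suppose first that $y\ge2$, and put $m=\floor y$. For $1\le l\le m$, more than $p-2+(p+4)(1-l/y)$ indices satisfy $y(1+j\omega)\ge l$. Also $m-m(m+1)/(2y)\ge(y-1)/2$ and $2m\ge y+1$. Hence
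\begin{align*}
\Lambda&>m(p-2)+\tfrac12(p+4)(y-1)\\
&=py-2+\tfrac12p(2m-y-1)+2(y-m)\\
&\ge py-2+(y-1)\ge(p+\tfrac12)y-2\ge d-2,
\end{align*}
a contradiction.

Now let $y<2$, so that $d=p+e$ with $1\le e\le p$. If $y(1-e\omega)\ge1$, the indices $j\ge-e$ give $\Lambda\ge d-1$. We may therefore assume that $ed\omega>e-\xi'$, and hence that $d\omega>1-\xi'$. Since $d\omega\le(p+e)/(p+4)$ and $\xi'$ is small, this forces $e\ge4$.

It follows that $2d\omega\le e/2\le e-\xi'$, so every index $j\ge-2$ contributes at least $1$ to $\Lambda$. For $j\ge p-e+1$ we have $jd\omega\ge p-e+2\xi'$, so each of these $e-2$ indices contributes at least $2$. Thus $\Lambda\ge(p+1)+(e-2)=d-1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Only sufficiency remains. Fix $\xi>0$ small in terms of $p$. Let $A$ and a prescription be given, and define $\theta_0$ by $\theta_0N=|A|-(p-1)n$. Then $\theta_0N\ge N/p-p$.

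\step{Case 1. Some coset of index $p$ contains more than $(\theta_0-\xi)N$ elements of $A$}
Translating $A$ by $x$ and each target $g_j$ by $k_jx$, we may assume that this coset is a subgroup $H$. Then $|A\cap H|\ge0.9|H|$, and $B=A\setminus H$ satisfies
\[
(n-1)(p-1)\le|B|<(p-1)n+\xi N.
\]
Put $c_j=k_j-4\ge2p-2$. Since $|A|-(2p+2)n\ge|A|/(2p+3)\ge\xi N$, we have $|B|\le\sum c_j-(n-1)(p-1)$.

By Lemma~\ref{lem:allocation}, $B$ splits into sets $B_j$ with $|B_j|\le k_j-4$ and $g_j-\sigma(B_j)\in H$. The sizes $k_j-|B_j|$ and targets $g_j-\sigma(B_j)$ form a prescription for $A\cap H$. Since $\beta_4(d)\le2/3$ for all $d$, Theorem~\ref{thm:density} realizes it inside $H$. Adjoining the sets $B_j$ completes this case.

\step{Case 2. No such coset exists}
Choose an integer $K_0\ge\max\{2p+3,\,4p/\xi\}$, and put $K=2K_0$. Subdivide every size that is at least $K$ into parts in $[K_0,K)$, with targets of the required totals. This creates at most $N/K_0$ additional slots. Let $J$ be the resulting set of slots, and take $\eps$ small in terms of $\xi$ and $K$. We verify the hypotheses of Proposition~\ref{prop:main}.

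For $(A',J')$ as in (b), put $M'=|A'|$, $n'=|J'|$ and $\theta N=M'-(p-1)n'$. Then $\theta\ge\theta_0-\xi/2\ge1/p-\xi$, and
\begin{equation}\label{eq:coset}
\text{every coset of index $p$ contains at most $(\theta-\xi/2)N$ elements of $A$.}
\end{equation}
Put $k_0=2p+3$ and $\nu=n'/N$. Since $M'\ge k_0n'$, we have $\nu\le\theta/(p+4)$. By Lemma~\ref{lem:layers}, any subsets of $A'$ of sizes $M'-in'+1$, for $1\le i\le k_0$, have sum $G$.

Take $f$ and the sets $Z_j$. We may assume that $z$ is an integer, and $z\le\eps N<n'$. List $A'$ as $a_1,\dots,a_{M'}$ in non-decreasing order of $f$. Put $f_i=f(a_i)$ for $i\le M'$ and $f_i=1$ for $i>M'$. The $i$-th element of $A'\setminus Z_j$, when it exists, has value at most $f_{i+z}$.

Partition $\{1,\dots,M'-k_0n'\}$ into sets $I_j$ of sizes $k_j-k_0$. For slot $j$, take the elements of $A'\setminus Z_j$ in the positions $I_j$. Complete them to a solution using one of the first $M'-in'+1$ elements of $A'\setminus Z_j$ for each $1\le i\le k_0$. The total cost is at most
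\[
\sum_{i\le M'-k_0n'}f_{i+z}+n'\sum_{i=1}^{k_0}f_{M'-in'+1+z}\le\sum_{i=1}^{M'}f_{i+z}\le z+\sum_{a\in A'}f(a).
\]
This proves (b).

For (a), take $(A',J')=(A,J)$ above, and put $\alpha=|A|/N$ and $k=\ceil{|A|/|J|-\xi}$. Then $2p+3\le k\le K$. Slots of size less than $k$ are smaller than the average by more than $\xi$. Hence at least $\xi|J|/K\ge\eps N$ slots have size at least $k$.

From $|J|\ge|A|/(k+\xi)$ we obtain $\alpha\ge\theta(k+\xi)/(k+\xi-p+1)$. Moreover,
\[
\frac{k(k+2)}{p(k-p+1)}=4+\frac{(k-2p)(k-2p+2)}{p(k-p+1)}\ge4+\frac1{p^2}.
\]
Therefore $(k+2)\alpha\ge(1-p\xi)(1-\xi)(4+p^{-2})\ge4+1/(2p^2)$.

Let $A''$ be obtained from $A$ by deleting at most $\eps N$ elements. By \eqref{eq:coset}, and since $|A''|>N/(p+1)$, this set lies in no coset of a proper subgroup $H$. Thus $|A''+H|-|H|\ge|A''|/2$, and $\kappa_\eps(A)\ge(\alpha-\eps)/2$. Consequently
\[
2\alpha+(k-2)\kappa_\eps(A)\ge\frac{(k+2)\alpha}2-K\eps\ge2+\eps.
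\]
This proves (a), and Proposition~\ref{prop:main} gives the partition.
\end{proof}

\section{Applications to permutations and elliptic curves}

\begin{proof}[Proof of Corollary~\ref{cor:hall}]
The sum condition is clearly necessary. Assume it, and create a slot of size $k$ and target $f(a)$ for each $a\in A$. We fill these slots using $k$ copies of $A$, one copy at a time.

Suppose that $i<k$, that the first $i-1$ copies are exhausted, and that fewer than $2k^2$ elements of the $i$-th copy have been used. By Theorem~\ref{thm:density}, applied with $\eps/2$, the rest of this copy splits into blocks for some of the unused slots and one further block $Z$ with $k\le|Z|<2k$. Place each element of $Z$ in a different unused slot. Complete these slots with disjoint $(k-1)$-sets from the next copy. This is possible by Lemma~\ref{lem:absorber}(i), whose hypotheses were verified in Section~5. The remainder of the last copy has the correct size and sum for the remaining slots, so Theorem~\ref{thm:density} finishes the filling.

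Join each slot to the $k$ elements placed in it. This gives a $k$-regular bipartite multigraph between the slots and $A$. By K\"onig's theorem it is a union of $k$ perfect matchings, and these are the required permutations.

For sharpness, take the set $A_M$ satisfying \eqref{eq:lower}, and let all but one of the values of $f$ have residue $p-1$. The $k$ copies of $A_M$ have total residue less than $(M-1)(p-1)$, so $f$ is not a sum of $k$ permutations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
Two divisors on $E$ are linearly equivalent exactly when they have the same degree and the same sum in the group law \cite[Corollary~III.3.5]{Sil}. Let $g\in G$ be the sum of $D$. Then a $k$-subset of $G$ is a hyperplane section exactly when its sum is $g$, and $P$ is equivalent to $nD$ exactly when $\sigma(P)=ng$. By Hasse's bound, $N\ge(\sqrt q-1)^2$ is large. Since $E$ has at most four $2$-torsion points, $G$ is not an elementary abelian $2$-group. Now apply Theorem~\ref{thm:density} with all sizes $k$ and all targets $g$.
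\end{proof}

Suppose also that $P$ avoids the support of $D$. Then, under the conditions of Corollary~\ref{cor:elliptic}, the equivalence of $P$ and $nD$ gives $n$ words of minimum weight in the evaluation code $C_L(P,D)$ whose zero sets partition the coordinates.

\end{document}
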